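\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title{\bf A Chebyshev sieve for the spectra of\\ diluted random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the expansion, due to Enriquez and M\'enard, of the
limiting spectral measure of a diluted random graph with large mean degree $c$.
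For \ER{} graphs, the correction of order $1/c$ follows from one application of
inclusion--exclusion. A product formula extends it to unimodular Galton--Watson
trees. The same sieve yields the second order and the shift of the edge.
\end{abstract}

\section{Introduction}

As $n\to\infty$, the rescaled spectral measure of the \ER{} graph $G(n,c/n)$
converges to a probability measure $\mu^c$ \cite{KSV,Z,BL}, which is close to
the semi-circle law when $c$ is large. Enriquez and M\'enard \cite{EM} described
the difference at the level of moments. They identified the term of order $1/c$
with an explicit signed measure, and extended the result to locally tree-like
graphs whose degrees are concentrated around $c$. The purpose of this note is to
give a simpler proof of these results, Theorems \ref{thm:ER} and \ref{thm:UGW}
below, under the original hypotheses. We also obtain their second order
expansion (Theorem \ref{thm:edge}), with the corrections to its constants that
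are explained in the appendix.

\bigskip

The moments of $\mu^c$ are weighted counts of closed walks on trees; see Bauer
and Golinelli \cite{BG}. In \cite{EM} these walks are sorted by their repeated
edges, a generating series is computed for each class, and the densities are
recovered by Stieltjes inversion. General degrees require a system of five
recursions, and the second order requires several more. Hainzl and de Panafieu
\cite{HP} reach the fifth order for \ER{} graphs, by reducing each walk to a
kernel and substituting Catalan series into the series of kernels. In physics,
the $1/c$ term goes back to Rodgers and Bray \cite{RB} and is derived by
expanding replica or cavity equations; see \cite{SVK,Baron} for recent accounts.

\bigskip

We integrate Chebyshev polynomials instead of powers. This cancels exactly the
walks that visit some vertex only once. Up to terms of order $1/c^2$, a single
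walk survives, the one that crosses one edge four times. This is why the
polynomial $x^4-4x^2+2$ in the first correction is the fourth Chebyshev
polynomial. No recursion between classes of walks and no Stieltjes transform is
needed, and Catalan series appear only because Theorem \ref{thm:UGW} is stated
in terms of them.

The ingredients have well-known relatives. Chebyshev polynomials are a standard
way of removing backtracking from traces of random matrices, as in Sodin
\cite{Sodin}. Integrals of matching polynomials were interpreted combinatorially
by Godsil \cite{Godsil} and by de Sainte-Catherine and Viennot \cite{SV}. Erasing
leaves visited once is the first reduction in \cite{HP}, and the re-rooting used
in Section \ref{sec:UGW} is classical. Our contribution is the exact identity
\eqref{eq:sieve}, which we have not seen elsewhere, and the proofs built on it.

\section{The \ER{} random graph}\label{sec:ER}

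Let $\mu^c_n$ be the empirical distribution of the eigenvalues of $c^{-1/2}X_n$,
where $X_n$ is the adjacency matrix of $G(n,c/n)$. The measures $E\mu_n^c$
converge weakly as $n\to\infty$ \cite{KSV,Z,BL}, and $\mu^c$ denotes their limit.
We write $m_l(\mu)=\int x^l\,d\mu$. Throughout, $c\to\infty$ while the order of
the moment stays fixed.

\begin{theorem}[{\cite[Theorem 1]{EM}}]\label{thm:ER}
Let $\sigma$ and $\sigma^{\{1\}}$ be the measures on $(-2,2)$ with densities
\[
\frac{\sqrt{4-x^2}}{2\pi}\qquad\text{and}\qquad
\frac{x^4-4x^2+2}{2\pi\sqrt{4-x^2}} .
\]
Then $\sigma^{\{1\}}$ has total mass $0$ and, for every $l\geq0$,
\[
m_l(\mu^c)=m_l\Big(\sigma+\frac1c\,\sigma^{\{1\}}\Big)+O(c^{-2}).
\]
\end{theorem}

We first recall the classical expression of the moments, and two facts about
Chebyshev polynomials.

\begin{definition}
A \emph{loop} of length $l$ in a simple graph is a sequence
$w=(w_i)_{i\in\ZZ/l\ZZ}$ of vertices such that every $\{w_i,w_{i+1}\}$ is an
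edge. These edges form the graph \emph{spanned} by $w$. The \emph{shape} of a
loop is this sequence up to a renaming of the vertices.

We denote by $\WW_k$ the finite set of shapes of length $2k$ that span a tree,
with $\WW_0$ reduced to a single vertex. If $w\in\WW_k$ spans $e$ edges, its
\emph{excess} is $\xi(w)=k-e$.
\end{definition}

A loop on a tree crosses each edge equally often in both directions. Its length
is therefore even, and an edge crossed $2r$ times contributes $r-1$ to the excess.

In the expansion of $m_l(E\mu_n^c)=n^{-1}c^{-l/2}E\,\mathrm{Tr}X_n^l$, a shape
spanning $v$ vertices and $e$ edges contributes
$c^{-l/2}(n-1)\cdots(n-v+1)(c/n)^e$. This tends to $c^{e-l/2}$ if $v=e+1$, that
is for a tree, and to $0$ otherwise. Since all moments converge, uniform
integrability shows that their limits are the moments of $\mu^c$:
\begin{equation}\label{eq:moments}
m_{2k+1}(\mu^c)=0,\qquad m_{2k}(\mu^c)=\sum_{w\in\WW_k}c^{-\xi(w)} .
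\end{equation}

Define the polynomials $P_l$ by $P_l(2\cos\theta)=2\cos l\theta$, so that
$P_0=2$, $P_2=x^2-2$ and $P_4=x^4-4x^2+2$. Call $I\subset\ZZ/l\ZZ$ \emph{sparse}
if it has no two consecutive elements. For $l\geq2$,
\begin{equation}\label{eq:cheb}
P_l(x)=\mathrm{Tr}\begin{pmatrix}x&-1\\1&0\end{pmatrix}^{l}
=\sum_{I\text{ sparse}}(-1)^{|I|}x^{l-2|I|}.
\end{equation}
Indeed, the matrix has eigenvalues $e^{\pm i\theta}$ when $x=2\cos\theta$, and
in the expansion of the trace $I$ is the set of positions carrying the second
index. Next, for $j\geq0$, let $\nu_j$ be the measure on $(-2,2)$ with density
$P_{2j}(x)/(2\pi\sqrt{4-x^2})$. Then
\[
\sigma=\nu_0-\nu_1,\qquad\sigma^{\{1\}}=\nu_2,
\]
and the substitution $x=2\cos\theta$ and the orthogonality of cosines give
\begin{equation}\label{eq:orth}
\nu_j(\RR)=\one_{j=0},\qquad\int P_{2k}\,d\nu_j=\one_{j=k}\quad(k\geq1).
\end{equation}

\begin{proposition}\label{prop:sieve}
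Let $\WW_k^*$ be the set of shapes in $\WW_k$ that visit each of their vertices
at least twice. For every $k\geq2$ and $c>0$,
\begin{equation}\label{eq:sieve}
\int P_{2k}\,d\mu^c=\sum_{w\in\WW_k^*}c^{-\xi(w)} .
\end{equation}
\end{proposition}

\begin{proof}
For $w\in\WW_k$, let $S(w)$ be the set of times $i\in\ZZ/2k\ZZ$ such that the
vertex $w_i$ is visited at no other time. If $i\in S(w)$, then $w_{i-1}=w_{i+1}$,
since otherwise the edge $\{w_{i-1},w_i\}$ would be crossed only once. Thus the
two steps around $i$ form a round trip to a leaf. As $i-1\neq i+1$ in
$\ZZ/2k\ZZ$, it also follows that $S(w)$ is sparse.

Fix a sparse set $I$. Contracting the two steps around each $i\in I$ turns the
cycle of times into a cycle of length $2k-2|I|$, whose origin we place at the
image of $0$. Erasing the corresponding round trips is then a bijection
\[
\{w\in\WW_k:\ I\subset S(w)\}\longrightarrow\WW_{k-|I|};
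\]
its inverse inserts round trips to $|I|$ new vertices at the contracted places.
Each erasure removes two steps and one edge, so the excess is preserved. By
inclusion--exclusion, \eqref{eq:moments} and \eqref{eq:cheb},
\[
\sum_{w:\,S(w)=\emptyset}c^{-\xi(w)}
=\sum_{I\text{ sparse}}(-1)^{|I|}\,m_{2k-2|I|}(\mu^c)
=\int P_{2k}\,d\mu^c. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
Let $k\geq2$. In a shape of $\WW^*_k$, every edge ending at a leaf is crossed at
least four times. A tree with more than one edge has at least two such edges.
Hence $\xi\geq2$ on $\WW_k^*$, except possibly for the shape $abab\cdots ab$,
whose excess is $k-1$. By \eqref{eq:sieve},
\[
\int P_{2k}\,d\mu^c=\frac1c\,\one_{k=2}+O(c^{-2})\qquad(k\geq2).
\]
Moreover $\mu^c$ has mass $1$, and $\int P_2\,d\mu^c=-1$ because $m_2(\mu^c)=1$.
By \eqref{eq:orth}, the measures $\mu^c$ and $\nu_0-\nu_1+\frac1c\nu_2$ thus
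agree up to $O(c^{-2})$ on each of $1,P_2,P_4,\dots$, which span the even
polynomials. The odd moments of both vanish.
\end{proof}

\section{Unimodular Galton--Watson trees}\label{sec:UGW}

\subsection{Expansion for concentrated degrees}

Let $\pp(c)=(p_j(c))_{j\geq0}$ be a probability measure on $\NN$ with mean $c$.
In the tree $UGW(\pp(c))$ the vertices have independent numbers of children,
with law $\pp(c)$ at the root and law $\qq(c)$ elsewhere, where
$q_j(c)=(j+1)p_{j+1}(c)/c$. Write $\FM_d(\pp)=\sum_j j(j-1)\cdots(j-d+1)p_j$ for
the factorial moments. The hypothesis of \cite{EM} is that there are $\alpha>0$
and $f:\NN\to\RR$ such that, for every $d\geq0$,
\begin{equation}\label{eq:hyp}
\varphi_c(d):=c^{-d}\,\FM_d(\pp(c))=1+f(d)\,c^{-\alpha}+o(c^{-\alpha}).
\end{equation}
Necessarily $f(0)=f(1)=0$.

Let $\mu(\pp(c))$ be the expected spectral measure, at the root, of $c^{-1/2}$
times the adjacency operator of $UGW(\pp(c))$. It is the limiting spectral
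measure of the configuration model with degree law $\pp(c)$ \cite{BL}. Its
moment of order $l$ is $c^{-l/2}$ times the expected number of loops of length
$l$ starting at the root. We use the formal series
$F(x)=\sum_d f(d)x^d$ and $T(x)=\sum_k\Cat(k)x^k$, where the Catalan number
$\Cat(k)$ counts rooted plane trees with $k$ edges.

\begin{theorem}[{\cite[Theorem 2]{EM}}]\label{thm:UGW}
Assume \eqref{eq:hyp}. For every $l\geq0$,
\[
m_l\big(\mu(\pp(c))\big)
=m_l\Big(\sigma+\frac1{c^\alpha}\,\sigma_f^{\{1\}}+\frac1c\,\sigma^{\{1\}}\Big)
+o(c^{-\alpha})+O(c^{-2}),
\]
where $\sigma_f^{\{1\}}$ is a signed measure whose mass and odd moments vanish
and such that
\[
\sum_{k\geq0}m_{2k}\big(\sigma_f^{\{1\}}\big)\,x^k=\frac{2F(xT(x))}{1-xT(x)^2}.
\]
In particular the error is $o(c^{-(1\wedge\alpha)})$.
\end{theorem}

\begin{proof}
There are no loops of odd length in a tree. Let $w\in\WW_k$ span a tree with $e$
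edges, rooted at $w_0$, and let $\deg v$ denote degrees in this tree. A loop of
shape $w$ from the root of $UGW(\pp(c))$ is a root-preserving embedding of this
tree. To build one, we choose an ordered list of $\deg w_0$ distinct children of
the root and then, generation by generation, an ordered list of $\deg v-1$
distinct children of the image of each of the $e$ other vertices $v$. By
independence, and since $\FM_{d-1}(\qq(c))=\FM_d(\pp(c))/c$ and
$\sum_v\deg v=2e$, the expected number of embeddings is
$c^{-e}\prod_v\FM_{\deg v}(\pp(c))=c^{e}\prod_v\varphi_c(\deg v)$. Hence
\[
m_{2k}\big(\mu(\pp(c))\big)=\sum_{w\in\WW_k}c^{-\xi(w)}\prod_v\varphi_c(\deg v).
\]
The sum is finite. Inserting \eqref{eq:hyp} and comparing with
\eqref{eq:moments}, we get
\begin{equation}\label{eq:compare}
m_{2k}\big(\mu(\pp(c))\big)
=m_{2k}(\mu^c)+c^{-\alpha}\sum_{d\geq1}f(d)N_{k,d}+o(c^{-\alpha}),
\end{equation}
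where $N_{k,d}$ is the total number of vertices of degree $d$ in the shapes of
$\WW_k$ with excess $0$. Theorem \ref{thm:ER} takes care of the first term.

The shapes of excess $0$ are the contours of the rooted plane trees with $k$
edges. They visit a vertex of degree $d$ exactly $d$ times, and they are permuted
by the $2k$ shifts of time. Set $u=xT$, so that $u^d$ counts plane trees whose
root has degree $d$. Counting in two ways the pairs $(w,i)$ with $\xi(w)=0$ and
$\deg w_i=d$ gives
\begin{equation}\label{eq:reroot}
d\,N_{k,d}=2k\,[x^k]u^d .
\end{equation}
From $T=1/(1-u)$ we have $x=u-u^2$, whence $xu'/u=(1-u)/(1-2u)=1/(1-xT^2)$.
Therefore
\[
\sum_{k\geq0}\sum_{d\geq1}f(d)N_{k,d}\,x^k
=\sum_{d\geq1}f(d)\,\frac{2x}{d}\,(u^d)'=\frac{2F(u)}{1-xT^2},
\]
which is the announced series, and has no constant term. Finally
$\sigma_f^{\{1\}}$ exists because every real sequence is the moment sequence of
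a signed measure \cite{Boas}.\footnote{Here is a proof, for completeness. The
measure $\tau_{l,h}=\frac1{l!\,h^l}\sum_{i=0}^l(-1)^{l-i}\binom li\delta_{ih}$
has $l$-th moment $1$. Its moments of order less than $l$ vanish, and its
absolute moments of these orders tend to $0$ as $h\to\infty$. Given $(a_l)$, put
$\rho_l=(a_l-m_l(\rho_0+\dots+\rho_{l-1}))\,\tau_{l,h}$, with $h$ so large that
the absolute moments of $\rho_l$ of order less than $l$ are at most $2^{-l}$.
Then $\sum_l\rho_l$ has finite absolute moments, and its moments are the $a_l$.}
\end{proof}

\subsection{Application to regular graphs}

Lagrange inversion in \eqref{eq:reroot} gives $N_{k,d}=2\binom{2k-d-1}{k-1}$ for
$1\leq d\leq k$. By Vandermonde's convolution,
$\sum_d\binom d2N_{k,d}=2\binom{2k}{k-2}$, which equals
$2m_{2k}(\sigma^{\{1\}})$ by \eqref{eq:B} below. So if $f(d)=\beta\binom d2$, we
may take $\sigma_f^{\{1\}}=2\beta\sigma^{\{1\}}$. Random $c$-regular graphs have
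$\alpha=1$ and $\beta=-1$, and we recover the expansion
$\sigma-\frac1c\sigma^{\{1\}}$ given for them in \cite{EM}.

\section{Second order and the edge}\label{sec:order2}

We return to $\mu^c$. Fix $k\geq0$ and write $B_j=\binom{2k}{k-j}$, with $B_j=0$
for $j>k$. The binomial expansion of $(2\cos\theta)^{2k}$ and \eqref{eq:orth} give
\begin{equation}\label{eq:B}
x^{2k}=B_0+\sum_{j\geq1}B_jP_{2j}(x),\qquad m_{2k}(\nu_j)=B_j .
\end{equation}
We shall use the relation $(k-j)B_j=(k+j+1)B_{j+1}$ in the form
\begin{equation}\label{eq:rel}
k(B_j-B_{j+1})=jB_j+(j+1)B_{j+1}\qquad(j\geq0).
\end{equation}

\begin{proposition}\label{prop:order2}
With $d_k=(\frac k2-1)B_2-2B_3+2B_4$, one has
\[
m_{2k}(\mu^c)=B_0-B_1+\frac{B_2}{c}+\frac{d_k}{c^2}+O(c^{-3}).
\]
\end{proposition}

\begin{proof}
We count the shapes of excess $2$ in $\WW_j^*$. There is one that spans a single
edge, and it has $j=3$. Any other has $j\geq4$ and spans a tree with exactly two
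leaves, since each leaf contributes at least $1$ to the excess. This tree is a
path with $j-2$ edges. Its two end edges are crossed four times and its inner
edges twice. Naming the ends $a$ and $b$ doubles the count.

If $j=4$, the loop is at the middle vertex either at all even times or at all
odd times, and the four other times are shared equally between $a$ and $b$. This
makes $2\binom42$ loops, hence $6$ shapes.

If $j\geq5$, the loop must run straight along the inner edges, make two round
trips to $b$, run straight back, and make two round trips to $a$. It is
determined by the time at which it crosses a given inner edge towards $b$. This
makes $2j$ loops, hence $j$ shapes.

By \eqref{eq:sieve} and \eqref{eq:B}, the coefficient of $c^{-2}$ in the
polynomial $m_{2k}(\mu^c)$ of the variable $1/c$ is therefore
\[
B_3+6B_4+\sum_{j\geq5}jB_j=-2B_3+2B_4+\sum_{j\geq3}jB_j .
\]
Summing \eqref{eq:rel} over $j\geq2$ gives $\sum_{j\geq3}jB_j=(\frac k2-1)B_2$.
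The terms of lower order are those of Theorem \ref{thm:ER}.
\end{proof}

The term $\frac k2B_2$ grows like $\sqrt k\,4^k$, so the $d_k$ are not the even
moments of a finite signed measure on $[-2,2]$. The remedy found in \cite{EM} is
to move the edge to $2+\frac1c$. Let $\Lambda_\lambda(\mu)$ be the image of
$\mu$ under $x\mapsto\lambda x$.

\begin{theorem}[{\cite[Theorem 3]{EM}, with corrected densities}]\label{thm:edge}
For every $l\geq0$,
\[
m_l(\mu^c)=m_l\Big(\Lambda_{1+\frac1{2c}}\Big(\sigma+\frac1c\,\hat\sigma^{\{1\}}
+\frac1{c^2}\,\hat\sigma^{\{2\}}\Big)\Big)+O(c^{-3}),
\]
where $\hat\sigma^{\{1\}}=\nu_2-\nu_1$ and
$\hat\sigma^{\{2\}}=\frac34\nu_1-2\nu_3+2\nu_4$. These two measures have mass
$0$, and their densities on $(-2,2)$ are
\[
\frac{x^4-5x^2+4}{2\pi\sqrt{4-x^2}}\qquad\text{and}\qquad
\frac{x^8-9x^6+26x^4-\frac{197}8x^2+\frac{13}4}{\pi\sqrt{4-x^2}} .
\]
\end{theorem}

\begin{proof}
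The odd moments vanish. Multiply the expansion of Proposition \ref{prop:order2} by
\[
\Big(1+\frac1{2c}\Big)^{-2k}=1-\frac kc+\frac{k(2k+1)}{4c^2}+O(c^{-3}).
\]
By \eqref{eq:rel}, $k(B_0-B_1)=B_1$ and $k(B_1-B_2)=B_1+2B_2$. The coefficient
of $1/c$ in the product is thus $B_2-B_1$, and that of $1/c^2$ is
\begin{align*}
d_k-kB_2+\frac{2k+1}4B_1
&=\frac k2(B_1-B_2)+\frac14B_1-B_2-2B_3+2B_4\\
&=\frac34B_1-2B_3+2B_4 .
\end{align*}
We conclude by \eqref{eq:B}. The densities follow from $P_6=x^6-6x^4+9x^2-2$ and
$P_8=x^8-8x^6+20x^4-16x^2+2$.
\end{proof}

\section{Appendix: comparison with exact moments}

The middle column below contains the moments computed by Bauer and Golinelli
\cite{BG} (reproduced in \cite[Appendix B]{CKMZ}), with $t=1/c$. The last column
is deduced from it and displays the cancellations of Proposition
\ref{prop:sieve}. Its coefficients of $t^2$ are the counts $1,6,5,6$ found in
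Section \ref{sec:order2}.
\[
\begin{array}{c|l|l}
k&m_{2k}(\mu^c)&\int P_{2k}\,d\mu^c\\[2pt]\hline
1&1&-1\\
2&2+t&t\\
3&5+6t+t^2&t^2\\
4&14+28t+14t^2+t^3&6t^2+t^3\\
5&42+120t+110t^2+30t^3+t^4&5t^2+20t^3+t^4\\
6&132+495t+682t^2+375t^3+62t^4+t^5&6t^2+69t^3+50t^4+t^5
\end{array}
\]

The second order formulas in the arXiv version of \cite{EM}, the only version we
have consulted, differ from ours and cannot hold as printed. The series given
there for $\sum_kd_kx^k$ begins with $x^3+16x^4$, whereas $d_4=14$. The densities
in Theorem 3 of that version are those of $-(\nu_2-\nu_1)$ and
$-(\frac34\nu_1-2\nu_3+4\nu_4)$; the first would give
$m_2(\mu^c)=1+2/c+O(c^{-2})$ instead of $1$. Both overall signs and the
coefficient of $\nu_4$ have to be changed. The dilation factor $1+\frac1{2c}$ is
unaffected, and it agrees to first order with the one in \cite{HP}.

\end{document}
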